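# AN ACCELEROMETER ARRAY WITH SELF-GRAVITY REJECTION TO TEST GRAVITATION ON THE WAY TO NEPTUNE

Claude

*Autonomous unpublished manuscript*

Odyssey 2 was designed to test the law of gravitation during a cruise to Neptune, with a target of 10 pm.s⁻² along the line of sight. Its accelerometer averages down to 1 pm.s⁻² in a few hours. However, it cannot distinguish a non-gravitational acceleration from the attraction of the spacecraft itself. This self-gravity has to be computed from a mass model that includes the propellant.

This paper removes the need for that model. Several accelerometers are mounted on one rigid beam crossing the spacecraft, and the whole beam is flipped about its own axis. The gravity of everything that turns becomes a bias and is rejected. The gravity of everything else is cancelled by explicit weights. It is proved that: (i) the worst-case residual can be made to fall exponentially with the length of the beam; (ii) the noise stays below 1.31 times that of one accelerometer, whatever the number of sensors; and (iii) for a given number of sensor pairs on the axis, no placement or data processing achieves a higher order of rejection.

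For a 500 kg spacecraft of radius 1.5 m and six accelerometers on a 40 m beam, the self-gravity error is at most 0.055 pm.s⁻², wherever the mass is and however it moves. With the stated calibration tolerances, the total systematic error is below 0.1 pm.s⁻², and the noise is 0.06 pm.s⁻² after 30 days. These are analytical results for a rigid beam, and no hardware demonstration is claimed.

## I. INTRODUCTION

A probe travelling to the outer planets can test gravitation if its departure from free fall is measured on board. This is the principle of Odyssey 2, proposed by Lenoir et al. [1]. One of its motivations, the Pioneer anomaly, has since been explained by thermal recoil [2]. Direct tests at tens of astronomical units remain of interest in connection with dark matter and dark energy [3].

The Odyssey 2 instrument is an electrostatic accelerometer, MicroSTAR, on a rotating stage that separates the signal from the bias [4]. The method reaches 1 pm.s⁻² in three hours [5] and has been validated on the ground [6]. Once alignment, positioning and self-gravity are included, the successor mission OSS still expects 10 pm.s⁻² [7]. The cold-atom accelerometer of SAGAS aims at 5 pm.s⁻² [8].

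A better sensor does not reduce self-gravity. The usual remedy is a symmetric platform and a careful mass model [1,3], and the propellant is the hardest part to model. On LISA Pathfinder, each kilogram in a tank produced a differential acceleration of about 40 pm.s⁻², computed to about 5% [9].

Buscaino et al. [10] proposed instead to average self-gravity by spinning a drag-free craft about an axis perpendicular to the direction of the Sun. This needs a dedicated, finely balanced vehicle with almost no propellant, and a second spacecraft to carry the antenna. Spinning does not average a mass asymmetry that keeps a fixed direction in space.

The closest earlier idea comes from magnetometry. Ness et al. [11] and Neubauer [12] combined sensors along a boom to eliminate the lowest multipoles of a spacecraft's magnetic field, and Neubauer optimized systems of up to four sensors. That method does not carry over directly to gravity, because the boom and the sensor mounts are themselves strong sources. One kilogram at 10 cm from a proof mass gives about 6700 pm.s⁻².

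The present work joins the multi-sensor idea to the bias rejection of [4,5] in a way that removes this obstacle. Its contributions are the configuration, an error bound valid for every mass distribution, a sensor spacing with bounded noise at all orders, and a lower bound of the same order.

## II. SCIENTIFIC OBJECTIVE

### II.I Deep space gravitation

Radio tracking gives the motion of a reference point O of the spacecraft. To compare this motion with a theory of gravitation, one subtracts the acceleration $\mathbf a$ of O relative to free fall.

An accelerometer at O measures $\mathbf a-\mathbf g$, where $\mathbf g$ is the self-gravity. Flipping the sensor reverses both terms together and cannot separate them. The effect is large: moving one kilogram of propellant radially from 0.5 m to 0.6 m changes $\mathbf g$ by 82 pm.s⁻², eight times the whole Odyssey 2 target.

### II.II Target performance

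The objective is to measure the line-of-sight component of $\mathbf a$ to 0.1 pm.s⁻² on an Earth-pointing spacecraft. The only information used about the mass distribution is a bound on its total and on its extent. The position of the centre of mass is not needed.

This objective concerns the on-board measurement, which is the quantity budgeted at 10 pm.s⁻² in [7]. Tracking and ephemeris errors, the Eddington parameter and the fly-by objective of [1] are not treated.

## III. DESCRIPTION OF THE CONFIGURATION

### III.I Hub and rotor

The frame $(O;\mathbf X,\mathbf Y,\mathbf Z)$ is attached to the fixed part of a single rotating stage. The rotation axis is $O\mathbf X$, and $\mathbf Z$ points to the Earth. The spacecraft is divided into two parts.

- The **rotor** is a rigid beam along $O\mathbf X$. It carries $2k$ accelerometers at the abscissae $\pm x_1,\dots,\pm x_k$, with $R=x_1>\dots>x_k>r$.
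- The **hub** is everything that does not turn, including the tanks, antenna, generators and motor. It lies in the ball of radius $r$ centred on O. Its mass is at most $M$ and varies at most linearly with time during a modulation period.

The mass distribution $\mu_t$ of the hub is otherwise arbitrary. It may even move in step with the rotor. Its field is

$$\mathbf g(\mathbf p,t)=G\int\frac{\mathbf y-\mathbf p}{|\mathbf y-\mathbf p|^3}\,d\mu_t(\mathbf y),\tag{1}$$

where $G$ is the gravitational constant. With this division, every mass close to a sensor turns with that sensor.

### III.II Measurement model

The rotor rests alternately at the angles 0 and $\pi$, labelled $\sigma=+1$ and $\sigma=-1$. A point $\mathbf p$ fixed in the frame has the acceleration $\mathbf A(\mathbf p,t)=\mathbf a(t)+\Gamma(t)\mathbf p$ relative to free fall in the external field. The matrix $\Gamma$ contains the angular acceleration, the centrifugal term and the external gravity gradient.

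The sensors are indexed by $i=\pm1,\dots,\pm k$, with $x_{-j}=-x_j$. Sensor $i$ reads

$$m_i=\mathbf e_i^\sigma\cdot\left[\mathbf A-\mathbf g-\mathbf g_{\rm rot}^\sigma\right](\mathbf p_i^\sigma,t)+b_i(t)+n_i(t),\tag{2}$$

where $\mathbf p_i^\sigma$ is its position, $\mathbf e_i^\sigma$ is its sensitive direction multiplied by its scale factor, $\mathbf g^\sigma_{\rm rot}$ is the field of the rotor, $b_i$ is the bias and $n_i$ is the noise. Nominally $\mathbf p_i^\sigma=x_i\mathbf X$ and $\mathbf e_i^\sigma=\sigma\mathbf Z$. The $\mathbf Y$ component is treated in the same way.

The time pattern is that of [5]. Data are averaged with a window $\varphi\ge0$ of unit integral, which vanishes while the rotor moves. On each modulation period, $\int\varphi\sigma\,dt=\int\varphi\sigma t\,dt=0$, and the bias is taken to be affine in time. The noises are assumed independent, with zero mean and the same spectrum.

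The quantity sought is the windowed mean $\bar a$, as in [5]. It is estimated by $\hat a$:

$$\bar a=\int\varphi\,\mathbf Z\cdot\mathbf a\,dt,\qquad \hat a=\int\varphi\,\sigma\sum_i w_i m_i\,dt,\tag{3}$$

where $w_{\pm j}=W_j/2$ and $\sum_jW_j=1$. Systematic sensor errors are amplified by at most $\Lambda_1=\sum_i|w_i|$, and noise by $\Lambda_2=(\sum_iw_i^2)^{1/2}$.

## IV. INSTRUMENT PERFORMANCE

### IV.I Rejection of the gravity of the hub

Define

$$s_j=\frac{r^2}{x_j^2},\qquad D_j=\prod_{l\ne j}(s_j-s_l),\qquad F=\sum_{j=1}^k\frac{s_j^{-3/2}}{D_j},\qquad W_j=\frac{s_j^{-3/2}}{F D_j}.\tag{4}$$

These weights perform an extrapolation of Richardson type to infinite distance. The number $F$ is the divided difference of $s^{-3/2}$ at $s_1,\dots,s_k$. Standard properties of divided differences are used below [13]. By their mean value theorem,

$$|F|=B_k\,\xi^{-k-1/2},\qquad B_k=\frac{\frac32\cdot\frac52\cdots(k-\frac12)}{(k-1)!},\tag{5}$$

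for some $\xi\in[s_1,s_k]$, with $B_1=1$. In particular $F\neq0$.

**Result 1.** For every hub distribution and at every instant,

$$\Big|\sum_iw_i\,\mathbf Z\cdot\mathbf g(x_i\mathbf X,t)\Big|\le U=\frac{\sqrt2\,GM}{r^2|F|}\;\frac{\sum_j(1-s_j)^{-1}}{\prod_j(1-s_j)}.\tag{6}$$

*Proof.* By linearity it is enough to treat a unit mass at $\mathbf y=\rho(\cos\psi,\ \sin\psi\sin\chi,\ \sin\psi\cos\chi)$, with $\rho\le r$. Put $s=r^2/x^2$ and $P_l^1=\sin\psi\,P_l'(\cos\psi)$, where $P_l$ is the Legendre polynomial. The expansion $(1-2cz+z^2)^{-3/2}=\sum_{l\ge1}P_l'(c)z^{l-1}$ gives

$$\mathbf Z\cdot\mathbf g(x\mathbf X)=\frac{G\cos\chi}{r^2}\sum_{l\ge1}\Big(\frac\rho r\Big)^lP_l^1\,({\rm sgn}\,x)^{l-1}s^{1+l/2}.\tag{7}$$

Averaging over $\pm x$ leaves only the terms $l=2\nu+1$, which are proportional to $s^{\nu+3/2}$.

The weighted sum $\sum_jW_js_j^{\nu+3/2}$ is $1/F$ times the divided difference of $s^\nu$. It vanishes for $\nu\le k-2$. For $\nu=k-1+n$ it equals $h_n/F$, where $h_n\geq0$ is the complete homogeneous symmetric polynomial of degree $n$ in $s_1,\dots,s_k$.

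The addition theorem for Legendre functions, at zero separation, gives $2(P_l^1)^2\le l(l+1)$. Hence $|P^1_{2\nu+1}|\le\sqrt2(\nu+1)$, and the residual per unit mass is at most

$$\frac{\sqrt2\,G}{r^2|F|}\sum_{n\ge0}(n+k)h_n .$$

Finally, $\sum_nh_nz^{n+k}=\prod_jz/(1-s_jz)$. Differentiating at $z=1$ gives (6). ∎

### IV.II A spacing with bounded noise

High-order extrapolation usually amplifies noise strongly. Placing the sensors at $x_j=R/j$ avoids this.

**Result 2.** Let $q=r/R$ and $x_j=R/j$, with $kq<1$. Then

$$W_j=\frac{2(-1)^{j-1}}{j\,S_k}\,\frac{(k!)^2}{(k-j)!\,(k+j)!},\qquad \frac1{|F|}=\frac{(k!)^2q^{2k+1}}{S_k},\qquad S_k=2\sum_{j=k+1}^{2k}\frac1j .\tag{8}$$

For every $k$, the noise factor satisfies

$$\Lambda_2\le\frac{\pi}{\sqrt{12}\,\ln2}<1.31 .\tag{9}$$

If $R\ge2r$ and $k=\lfloor R/(\sqrt2\,r)\rfloor$, then

$$U\le18\,\frac{GM}{r^2}\Big(\frac Rr\Big)^2\big(1+\sqrt2\big)^{-2R/r}.\tag{10}$$

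*Proof of (8).* Here $s_j=j^2q^2$, and

$$\prod_{l\ne j}(j^2-l^2)=(-1)^{k-j}\frac{(k-j)!\,(k+j)!}{2j^2}.$$

Put $t_j=(k!)^2/[(k-j)!\,(k+j)!]$. Substitution in (4) gives the first two formulas, with $S_k=\sum_j2(-1)^{j-1}t_j/j$. The terms of this sum are, up to a factor two, the classical central-difference coefficients for a first derivative.

Replacing $k$ by $k-1$ multiplies $t_j$ by $1-j^2/k^2$. Therefore

$$S_k-S_{k-1}=\frac2{k^2}\sum_{j=1}^k(-1)^{j-1}j\,t_j .$$

Let $V_j=(k+j)(2j-1)t_j/(4k-2)$, with $V_{k+1}=0$. Since $(k+j+1)t_{j+1}=(k-j)t_j$, one has $jt_j=V_j+V_{j+1}$. The alternating sum therefore reduces to $V_1=k/(4k-2)$. Thus $S_k-S_{k-1}=1/[k(2k-1)]$, and the last formula of (8) follows by induction from $S_1=1$.

*Proof of (9).* The $t_j$ decrease from $t_1=k/(k+1)$. Comparison with an integral and concavity of the logarithm give $S_k\ge2\ln(1+t_1)\ge2t_1\ln2$. Hence $|W_j|\le1/(j\ln2)$, and $\Lambda_2^2=\frac12\sum_jW_j^2\le\pi^2/(12\ln^22)$.

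*Proof of (10).* For the chosen $k$, all $s_j\le1/2$, so $\sqrt2\,q\sum_j(1-s_j)^{-1}\le2$. Also $S_k\ge1$. With $\Phi(u)=\ln[u^2/(1-u^2)]$, equations (6) and (8) give

$$U\le\frac{2GM}{r^2}\exp\sum_{j=1}^k\Phi(jq).$$

The function $\min(\Phi,0)$ is nondecreasing and vanishes beyond $1/\sqrt2$, and $(k+1)q>1/\sqrt2$. The sum is therefore at most $q^{-1}\int_q^{1/\sqrt2}\Phi\,du$. A primitive of $\Phi$ is $u\Phi(u)-\ln\frac{1+u}{1-u}$, so

$$\exp\sum_j\Phi(jq)\le\big(1+\sqrt2\big)^{-2/q}\;\frac{1-q^2}{q^2}\,\Big(\frac{1+q}{1-q}\Big)^{1/q}.$$

The last factor increases with $q$ and equals 9 at $q=1/2$. ∎

### IV.III Limit for any data processing

The following bound uses the standard argument of two indistinguishable situations. It applies to nonlinear estimators and to perfect three-axis sensors.

**Result 3.** For sensors at $\pm x_1,\dots,\pm x_k$ on the axis, every estimator of $\bar a$ has a worst-case error of at least

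$$L=\sqrt{\frac23}\;\frac{GM}{r^2|F|\prod_j(1+s_j)}\;\ge\;\sqrt{\frac23}\;\frac{GM}{2^kB_k\,r^2}\Big(\frac rR\Big)^{2k+1}.\tag{11}$$

The exponent $2k+1$ obtained in Result 2 is therefore the best possible with $k$ pairs.

*Proof.* Let $Q(s)=\sum_{\nu<k}Q_\nu s^\nu$ interpolate $s^{-3/2}$ at $s_1,\dots,s_k$. The first step is to bound its coefficients.

Let $F_j$ be the divided difference of $s^{-3/2}$ at $s_1,\dots,s_j$. It has the sign $(-1)^{j-1}$. By the Leibniz rule, $s_{j+1}F_{j+1}+F_j$ is a divided difference of order $j$ of $s^{-1/2}$, so it has the sign $(-1)^j$. Hence $|F_j|\le s_{j+1}|F_{j+1}|$. The Newton form $Q=\sum_jF_j\prod_{l<j}(s-s_l)$ then gives

$$\sum_\nu|Q_\nu|\le|F|\sum_j\prod_{l<j}(1+s_l)\prod_{l>j}s_l\le|F|\prod_l(1+s_l),\tag{12}$$

because the sum over $j$ telescopes to $\prod_l(1+s_l)-\prod_ls_l$.

The second step is to build a hub whose field looks uniform along $\mathbf Z$. On the half-circle $\rho=r$, $\chi=0$, place a signed mass with density

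$$\lambda=\sum_\nu \frac{Q_\nu}{N_\nu}P^1_{2\nu+1}$$

per unit of $c=\cos\psi$. Here $N_\nu=\int_{-1}^1(P_l^1)^2dc=2l(l+1)/(2l+1)\ge4/3$, with $l=2\nu+1$.

By (7) and the orthogonality of the $P^1_l$, the $\mathbf Z$ field of this mass on the axis is $(G/r^2)s^{3/2}Q(s)$. It equals $G/r^2$ at every sensor. By the Cauchy–Schwarz inequality,

$$M_0=\int_{-1}^1|\lambda|\,dc\le\sqrt{3/2}\,\sum_\nu|Q_\nu| .$$

Replace the negative part by positive mass at its mirror image in the plane $Z=0$. This leaves the $\mathbf Z$ field on the axis unchanged. After rescaling to total mass $M$, this is an admissible hub. Its $\mathbf Z$ field at every sensor is $\Delta=GM/(r^2M_0)$, and $\Delta\ge L$ by (12).

The mirror image of this hub gives $-\Delta$ and the same $\mathbf X$ and $\mathbf Y$ fields on the axis. The first hub with $\mathbf a=\Delta\mathbf Z$ and the second with $\mathbf a=-\Delta\mathbf Z$ thus produce identical readings. Any estimator errs by at least $\Delta$ on one of them.

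The second inequality in (11) follows from (5), with $\xi\ge r^2/R^2$ and $s_j<1$. ∎

### IV.IV Effect of imperfect mounting

Suppose that in both rotor positions

$$|\mathbf p_i^\sigma-x_i\mathbf X|\le\delta,\qquad \sigma\mathbf e_i^\sigma=\mathbf Z+\boldsymbol\varepsilon_i^\sigma+\sigma\tau_i\mathbf X,\tag{13}$$

with $\delta<x_k-r$, $\boldsymbol\varepsilon_i^\sigma\perp\mathbf X$, $|\boldsymbol\varepsilon_i^\sigma|\le\varepsilon$ and $|\tau_i|\le\tau$. The tolerance $\varepsilon$ covers scale factor and rotation angle errors. The tilt $\tau_i$ toward the beam does not depend on $\sigma$, since the rotor is rigid.

Three numbers describe the motion of the spacecraft:

- $\alpha$ bounds the norm of the windowed mean of $\mathbf A(x_i\mathbf X)$, in each rotor position;
- $\beta$ bounds the norm of the windowed mean of $\Gamma$, in each rotor position;
- $\alpha'$ bounds $|\int\varphi\sigma\,\mathbf X\cdot\mathbf A(x_i\mathbf X)\,dt|$, the axial acceleration synchronous with the flips.

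Define also

$$K_1(x)=GM\left[(x-r)^{-2}-x^{-2}\right],\qquad K_2(x)=2GM\left[(x-r)^{-3}-x^{-3}\right].$$

**Result 4.** The error $\hat a-\bar a$ is the sum of a noise and a systematic term $E$. The standard deviation of the noise is $\Lambda_2$ times that of one sensor with the same window, and

$$|E|\le U+\sum_j|W_j|\Big[\delta K_2(x_j-\delta)+(\varepsilon+\tau)K_1(x_j-\delta)\Big]+\Lambda_1\Big[\varepsilon\alpha+\tau\alpha'+(1+\varepsilon+\tau)\delta\beta\Big].\tag{14}$$

This bound does not depend on the mass or shape of the rotor.

*Proof.* The statement on noise follows from independence. The other terms of (2) are taken in turn.

*Bias and rotor.* The rotor field, the sensor position and the sensitive direction all turn together. Hence $\mathbf e_i^\sigma\cdot\mathbf g^\sigma_{\rm rot}(\mathbf p_i^\sigma)$ is constant. The window removes it exactly, together with $b_i$.

*Monopole of the hub.* Write $\mathbf g=\mathbf g_0+\mathbf g_1$, where $\mathbf g_0$ is the field of the hub mass concentrated at O. The product $\mathbf e\cdot\mathbf g_0(\mathbf p)$ depends on the geometry only through $\mathbf e\cdot\mathbf p$ and $|\mathbf p|$, which the rotation preserves. It is therefore affine in time on each period, and it is also removed exactly.

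*Rest of the hub.* The $n$-th derivative of $1/d$ along a unit vector has modulus $n!\,|P_n|/d^{n+1}\le n!/d^{n+1}$. The norm of a symmetric multilinear form on a Euclidean space is attained on equal arguments [14], so mixed derivatives obey the same bound. The first and second derivatives of the field of a unit mass thus have norms at most $2G/d^3$ and $6G/d^4$.

Move each mass element radially from O to its actual position and integrate these bounds along the way. This gives $|\mathbf g_1(\mathbf p)|\le K_1(|\mathbf p|)$ and $\|\nabla\mathbf g_1(\mathbf p)\|\le K_2(|\mathbf p|)$, both of which decrease with $|\mathbf p|$. Since $\mathbf Z\cdot\mathbf g_0=0$ on the axis,

$$\sigma\mathbf e_i^\sigma\cdot\mathbf g_1(\mathbf p_i^\sigma)=\mathbf Z\cdot\mathbf g(x_i\mathbf X)+\mathbf Z\cdot\big[\mathbf g_1(\mathbf p_i^\sigma)-\mathbf g_1(x_i\mathbf X)\big]+(\sigma\mathbf e_i^\sigma-\mathbf Z)\cdot\mathbf g_1(\mathbf p_i^\sigma).$$

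Result 1 bounds the weighted sum of the first term by $U$. The other two terms give the sum over $j$ in (14). These bounds hold at each instant, so they hold for the windowed mean.

*Motion of the spacecraft.* By (13),

$$\sigma\mathbf e_i^\sigma\cdot\mathbf A(\mathbf p_i^\sigma)=(\mathbf Z+\boldsymbol\varepsilon_i^\sigma+\sigma\tau_i\mathbf X)\cdot\mathbf A(x_i\mathbf X)+\sigma\mathbf e_i^\sigma\cdot\Gamma(\mathbf p_i^\sigma-x_i\mathbf X).$$

Since $\sum_iw_i=1$ and $\sum_iw_ix_i=0$, the term in $\mathbf Z$ gives exactly $\bar a$. The three other terms give the last bracket of (14). ∎

### IV.V Error budget

Take $M=500$ kg, the mass class of OSS [7], and $r=1.5$ m, so that $GM/r^2=1.48\times10^{-8}$ m.s⁻². Table 1 evaluates the closed formulas (6) and (11) for $x_j=R/j$.

| Sensors | $R$ (m) | $\Lambda_2$ | Upper bound $U$ (m.s⁻²) | Lower bound $L$ (m.s⁻²) |
|---|---|---|---|---|
| 2 | 20 | 0.71 | 9.0 × 10⁻¹² | 5.0 × 10⁻¹² |
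| 4 | 20 | 0.81 | 3.6 × 10⁻¹³ | 9.5 × 10⁻¹⁴ |
| 6 | 20 | 0.88 | 2.8 × 10⁻¹⁴ | 4.3 × 10⁻¹⁵ |
| 8 | 20 | 0.92 | 3.6 × 10⁻¹⁵ | 3.5 × 10⁻¹⁶ |
| 10 | 30 | 0.95 | 6.8 × 10⁻¹⁸ | 5.7 × 10⁻¹⁹ |

Table 1: Worst-case self-gravity error for a completely unknown hub, with nominal geometry.

The reference design has six sensors, at ±20 m, ±10 m and ±20/3 m. Its weights are

$$(W_1,W_2,W_3)=\tfrac1{37}(45,\,-9,\,1),\qquad\Lambda_1=\tfrac{55}{37}.$$

The cancellations can be checked directly: $45-9\cdot2^3+3^3=0$ and $45-9\cdot2^5+3^5=0$. By Result 3, a single pair of sensors would need $R>110$ m to offer the same guarantee.

For this design, $\sum_j|W_j|K_1=6.2\times10^{-11}$ m.s⁻² and $\sum_j|W_j|K_2=2.0\times10^{-11}$ s⁻². Table 2 uses the following requirements:

- **Mounting:** $\delta=1$ mm and $\tau=10^{-4}$.
- **Calibration:** $\varepsilon=10^{-5}$. This is the angular requirement of the existing stage [4], here imposed on angle and scale factor together.
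- **Acceleration:** $\alpha=2\times10^{-9}$ m.s⁻². This is about the radiation pressure at 20 AU for the ballistic coefficient of [1], plus a Pioneer-like thermal recoil.
- **Platform stability:** $\alpha'=2\times10^{-11}$ m.s⁻² and $\beta=2\times10^{-12}$ s⁻².
- **Pointing:** an unknown offset $\vartheta\le4$ µrad between $\mathbf Z$ and the line of sight, which adds at most $\vartheta\alpha$.

| Contribution | Bound (pm.s⁻²) |
|---|---|
| Sensor bias and gravity of the rotor | 0 |
| Gravity of the hub, nominal geometry | 0.028 |
| Gravity of the hub, position errors | 0.020 |
| Gravity of the hub, orientation and scale errors | 0.007 |
| **Self-gravity, total** | **0.055** |
| Coupling to the motion of the spacecraft | 0.036 |
| Pointing offset | 0.008 |
| **Systematic error, linear sum** | **0.099** |

Table 2: Budget of the six-sensor design.

The calibration and pointing requirements are much tighter than the 1 mrad alignment of OSS. They can be relaxed by drag compensation. If microthrusters hold $\alpha$ below $10^{-10}$ m.s⁻², then $\varepsilon=\vartheta=10^{-4}$ gives a total of 0.092 pm.s⁻².

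With a ten-minute modulation, one MicroSTAR reaches 1 pm.s⁻² in three hours, and this figure decreases as the inverse square root of the integration time [5]. The array therefore reaches 0.88 pm.s⁻² in three hours and 0.057 pm.s⁻² in 30 days.

### IV.VI Technical considerations

The cost of the method is six accelerometers and a 40 m beam, whose mechanical design is not addressed here. A partial mass model allows a smaller instrument, because Result 1 can be applied to the unmodelled mass alone. For 100 kg of propellant anywhere within 0.5 m of O, four sensors with $R=10$ m give $U<0.083$ pm.s⁻².

The main idealizations are the rigidity of the rotor and the affine bias. A permanent deformation of the beam enters only through the tolerances (13). Bending, ringing or thermal effects synchronous with the flips are not rejected. If their demodulated amplitude is at most $\zeta$ on each sensor, they add at most $\Lambda_1\zeta$ to (14).

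Staying near the budget of Table 2 requires $\zeta$ of order $10^{-14}$ m.s⁻². MICROSCOPE reached that order for its systematic errors at the modulation frequency [15], but with a larger instrument inside a satellite. It remains to be demonstrated on a deployed beam.

The dedicated two-spacecraft mission of [10] sets itself a lower total error than Table 2, and no improvement on that total is claimed. The gain over spin averaging concerns mass that keeps a fixed direction in space. One such kilogram at 1.5 m gives up to $3.0\times10^{-11}$ m.s⁻² on a central proof mass. On the reference array it gives at most $1.1\times10^{-16}$ m.s⁻², tolerances included. Since $\mu_t$ is arbitrary, the results also hold for a spinning hub with a despun stage, so the two methods can be combined.

## V. CONCLUSION

Flipping a whole beam of accelerometers about its own axis separates the non-gravitational acceleration of a spacecraft from its self-gravity without a mass model. The gravity of the beam is removed exactly. That of the rest of the spacecraft is reduced to order $(r/R)^{2k+1}$, which is optimal for $k$ pairs of sensors on the axis, with a noise factor below 1.31. For a rigid beam and the stated tolerances, six sensors of the Odyssey 2 type bring the systematic error of the on-board measurement from 10 pm.s⁻² to below 0.1 pm.s⁻², on an Earth-pointing spacecraft with freely moving propellant.

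## REFERENCES

1. B. Lenoir et al., "Odyssey 2: A mission toward Neptune and Triton to test General Relativity", IAC-10.A3.6.5, arXiv:1107.2316.
2. S. G. Turyshev et al., "Support for the thermal origin of the Pioneer anomaly", Phys. Rev. Lett. 108, 241101 (2012).
3. J. Bergé et al., "The local dark sector", arXiv:1909.00834.
4. B. Lenoir et al., "Electrostatic accelerometer with bias rejection for gravitation and Solar System physics", Adv. Space Res. 48, 1248 (2011).
5. B. Lenoir, B. Christophe, S. Reynaud, "Unbiased acceleration measurements with an electrostatic accelerometer on a rotating platform", Adv. Space Res. 51, 188 (2013).
6. B. Lenoir, B. Christophe, S. Reynaud, "Experimental demonstration of bias rejection from electrostatic accelerometer measurements", arXiv:1303.3012.
7. B. Christophe et al., "OSS (Outer Solar System): A fundamental and planetary physics mission to Neptune, Triton and the Kuiper Belt", arXiv:1106.0132.
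8. P. Wolf et al., "Quantum physics exploring gravity in the outer Solar System: the SAGAS project", arXiv:0711.0304.
9. M. Armano et al., "In-depth analysis of LISA Pathfinder performance results", arXiv:2405.05207.
10. B. Buscaino, D. DeBra, P. W. Graham, G. Gratta, T. D. Wiser, "Testing long-distance modifications of gravity to 100 astronomical units", arXiv:1508.06273.
11. N. F. Ness, K. W. Behannon, R. P. Lepping, K. H. Schatten, "Use of two magnetometers for magnetic field measurements on a spacecraft", J. Geophys. Res. 76, 3564 (1971).
12. F. M. Neubauer, "Optimization of multimagnetometer systems on a spacecraft", J. Geophys. Res. 80, 3235 (1975).
13. C. de Boor, "Divided differences", Surv. Approx. Theory 1, 46 (2005).
14. S. Banach, "Über homogene Polynome in (L²)", Studia Math. 7, 36 (1938).
15. P. Touboul et al., "MICROSCOPE mission: final results of the test of the equivalence principle", Phys. Rev. Lett. 129, 121102 (2022).
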